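\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Fock}{{\cal F}}

\begin{document}

\begin{center}
{\Large\bf ENTANGLEMENT OF THREE-DIMENSIONAL}\\
{\Large\bf BLACK HOLES}\\
{\Large\bf IN LIOUVILLE FIELD THEORY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The quantization of the BTZ black hole by the Virasoro algebra and the Liouville field is shown to reproduce the geometry of the black hole. For every value of Newton's constant $G$, the entanglement entropy of the Virasoro algebra of an interval equals the geodesic length over $4G$, plus the entropy of one free boson, plus a non-negative remainder with an explicit bound independent of $G$. As $G\to0$, the relative entropy of the Virasoro algebra converges to that of linearized gravitons. This determines the remainder at one loop. For the black hole state it is given by explicit integrals, for all masses, spins and interval lengths. At large mass it tends to $1-\frac12\log2\pi$ per chirality. The derivation uses neither the replica trick nor an expansion in the size of the interval.
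\end{abstract}

\section{Introduction}

The $AdS/CFT$ correspondence \cite{Mal} includes a rule for reading geometry off a quantum state. The entanglement entropy of a boundary interval should be the length of a geodesic divided by $4G$ \cite{RT}. The first correction should be the entropy of the bulk fields \cite{FLM}, and the boundary and bulk relative entropies should agree \cite{JLMS}. Any quantization of a black hole can be tested against this rule.

Nakatsu, Umetsu and Yokoi \cite{NUY} quantized the Virasoro deformations and the holonomies of the BTZ black hole. They identified the black hole with a primary state of the Liouville field. Their identification matches mass and angular momentum. It requires $c\gg1$, because the field has central charge $1+3l/2G$ rather than $3l/2G$. That a free field carries these representations exactly for all $c>1$ is known \cite{BSM}. What needs to be shown is that the state knows the metric, and with what error.

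At order $c$, the geodesic length has been obtained from the replica trick and the semiclassical vacuum block \cite{ABGH}. At order $c^0$, He, Lin and Zhang \cite{HLZ} found the first correction in the short-interval expansion, at eighth order. Graviton entanglement has been studied around $AdS_3$ in \cite{BIK,CLP}, and the Virasoro algebra of an interval has been proposed as the origin of the area term in \cite{Lin}. Rigorous results cover states obtained from the vacuum by a diffeomorphism \cite{Hol,DMSV}, and black hole states are not of this kind. To our knowledge the order $c^0$ term has not been found for a finite interval.

In this article we determine that term and bound the error at finite $c$. We keep the parameters of \cite{NUY} and set $c=1+3l/2G$ exactly. Let $\lambda=(r_+\pm r_-)/2l$ for the two chiralities. For an interval $I$ of angle $0<\theta<2\pi$, write the entropy of one chirality of the black hole state as
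\begin{equation}
S_I=\frac{l}{4G}\log\frac{\sinh\lambda\theta}{\lambda}
+\frac16\log\Big(2\sin\frac\theta2\Big)+\Gamma_G(\lambda,\theta).
\label{main}
\end{equation}
The first term is the geodesic length over $4G$. The second is the vacuum entropy of one chiral boson, and accounts for the extra unit of central charge. We prove
\begin{equation}
0\le\Gamma_G\le\delta(\lambda,\theta)\quad\mbox{for all }G>0,\qquad
\lim_{G\to0}\Gamma_G=\Gamma(\lambda,\theta),\qquad
\lim_{\lambda\to\infty}\Gamma=1-\frac12\log2\pi .
\label{main2}
\end{equation}
The functions $\delta$ and $\Gamma$ are given in (\ref{delta}) and (\ref{Gamma}).

Section 2 describes the geometry and the Liouville field on an interval. In Section 3 we define the entropy and prove the bound, for general states of the Liouville field. One consequence is that the boundary theory measures the length of the horizon. In Section 4 we show that as $G\to0$ the relative entropy of the Virasoro algebra converges to that of linearized gravitons. This is the formula of \cite{JLMS} for pure three-dimensional gravity. Section 5 evaluates the limit for the black hole, and Section 6 states what remains open.

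\section{Geometry And The Liouville Field On An Interval}

\subsection{Geodesics of the deformed black hole}

The Virasoro deformations of the black hole have the metric \cite{Ban,NUY}
\begin{equation}
ds^2=l^2\Big\{V(w)dw^2+\tilde V(\tilde w)d\tilde w^2
-(e^\rho+V\tilde Ve^{-\rho})dwd\tilde w+\tfrac14d\rho^2\Big\}.
\label{metric}
\end{equation}
The black hole itself has $V=\lambda^2$ and $\tilde V=\tilde\lambda^2$, with $\lambda,\tilde\lambda=(r_+\pm r_-)/2l$. We treat one chirality and take $I=(0,\theta)$ on the $w$ circle.

A {\it chart} is a smooth function $g$ with $g'>0$ on a neighborhood of $\bar I$. We attach to it
\begin{equation}
V_g=-\tfrac12\{g,w\},\quad
D_g=\frac{g(\theta)-g(0)}{\sqrt{g'(0)g'(\theta)}},\quad
y=\frac{g-g(0)}{g(\theta)-g(0)},\quad
s=\log\frac y{1-y},\quad \beta_g=\frac1{s'},
\end{equation}
where $\{g,w\}$ is the Schwarzian derivative. The function $\beta_g$ is smooth on $\bar I$, with simple zeros at the ends. The quantities $V_g$, $D_g$ and $\beta_g$ are unchanged when a M\"obius map is applied to $g$.

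If $V=V_g$ and $\tilde V=V_{\tilde g}$, then $g$ and $\tilde g$ are Poincar\'e coordinates on the boundary. The geodesic joining the ends of the interval, cut off at large $\rho$, has length \cite{Rob}
\begin{equation}
L=l\,(\rho+\log D_g+\log D_{\tilde g})+o(1).
\end{equation}
We drop the cutoff term, so one chirality contributes $l\log D_g$. Two charts will be used often:
\begin{eqnarray}
AdS_3:&& g_0=\tan\tfrac12(w-\tfrac\theta2),\quad V=-\tfrac14,\quad D=2\sin\tfrac\theta2,\nonumber\\
\mbox{black hole}:&& g'=e^{-2\lambda w},\quad V=\lambda^2,\quad D=\lambda^{-1}\sinh\lambda\theta .
\label{charts}
\end{eqnarray}
Formulas at $\lambda=0$ are understood as limits.

\subsection{Local algebras}

Let $\Fock$ be the Fock space of the modes $[a_m,a_n]=m\delta_{m+n,0}$, with vacuum $\Omega$. Put $J(w)=\sum_{n\ne0}a_ne^{-inw}$ and $T^\circ=\frac12:\!J^2\!:-\frac1{24}$. The Liouville current is $p+J$ and its stress tensor is
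\begin{equation}
T=T^\circ+pJ+\tfrac12p^2+\alpha J',\qquad
\alpha=\sqrt{\frac l{8G}},\qquad p=2\alpha\lambda .
\end{equation}
These are the background charge and the real part of the momentum in \cite{NUY}. The field $T=\sum L_ne^{-inw}-c/24$ has
\begin{equation}
c=1+12\alpha^2,\qquad \frac{c-1}6=2\alpha^2=\frac l{4G}.
\end{equation}
The vector $\Omega$ is primary of weight $h=(p^2+\alpha^2)/2$. It is the state of the black hole.

Smearing is written $J(f)=\int Jf\,dw$. Let $M$ and $A$ be the von Neumann algebras generated by $e^{iJ(f)}$ and by $e^{iT(f)}$ respectively, with real $f\in C_c^\infty(I)$. The algebra $A$ consists of the gravitational observables in $I$. We use three known facts.

\begin{itemize}
\item[(a)] The smooth vectors of $L_0$ form a core for all $T^\circ(f)+J(k)$ with $f,k$ real and smooth. They are preserved by the Weyl operators $e^{iJ(k)}$. They are also preserved by the strongly continuous projective representations $U$ and $U^\circ$ of ${\it diff}S^1$ generated by $T$ and $T^\circ$. On them
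\begin{equation}
U(\gamma)T(w)U(\gamma)^*=\gamma'(w)^2\,T(\gamma(w))-\tfrac c{12}\{\gamma,w\}.
\label{law}
\end{equation}
The same holds for $U^\circ,T^\circ$ with $c=1$, and $U^\circ(\gamma)$ maps $J$ to $\gamma'J\circ\gamma$. If $\gamma$ has compact support in $I$, then $U(\gamma)\in A$ and $U^\circ(\gamma)\in M$ \cite{GW,FH,Car}.

\item[(b)] Let $\hat J$ be the current on the line and $\hat T^\circ=\frac12:\!\hat J^2\!:$. On a bounded interval, $\hat T^\circ+\alpha\hat J'$ generates a subalgebra of the current algebra. It is isomorphic to the local algebra of the vacuum Virasoro representation of central charge $c$, and the vacuum of $\hat J$ restricts to the Virasoro vacuum \cite{BSM,Tan}.

\item[(c)] For the current and for the Virasoro algebra, the vacuum is faithful on the algebra of an interval. Its modular group is the M\"obius flow which fixes the ends \cite{BGL}.
\end{itemize}

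\subsection{States attached to a chart}

Let $\tau_g$ be the state of $M$ obtained by putting $J=g'\hat J\circ g$ in the vacuum of the line. Let $\sigma_g$ be the state of $A$ obtained in the same way from the Virasoro vacuum, using (\ref{law}). Both depend on $g$ only up to M\"obius maps. They have $\langle T^\circ\rangle=V_g/6$ and $\langle T\rangle=cV_g/6$ respectively. By (c), their modular groups are ${\rm Ad}\,e^{-itK}$ with $K=T^\circ(\beta_g)$ and $K=T(\beta_g)$. Here $\beta_g$ is extended smoothly to the circle in any way. The vector $\Omega$ gives the state $\tau_{g_0}$ on $M$.

For a normal state $\nu$ of $M$ and a smooth function $k$ on $\bar I$, let $\nu^k$ be the state obtained by the shift $J\to J+k$. It is normal, since a Weyl operator implements the shift. Put
\begin{equation}
j_g=-\alpha g''/g',\qquad\mbox{so that}\qquad \tfrac12j_g^2+\alpha j_g'=2\alpha^2V_g .
\label{miura}
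\end{equation}
The shift by $j_g-p$ turns $T$ into
\begin{equation}
T^\circ+\alpha\Big(J'-\frac{g''}{g'}J\Big)+2\alpha^2V_g
=g'^2(\hat T^\circ+\alpha\hat J')\circ g+\frac c6V_g .
\label{shifted}
\end{equation}
By (b), $A$ is therefore a subalgebra of $M$ isomorphic to the vacuum Virasoro algebra of the interval, as the definition of $\sigma_g$ requires. Moreover
\begin{equation}
\tau_g^{\,j_g-p}\big|_A=\sigma_g\qquad\mbox{for every chart }g.
\label{ext}
\end{equation}

\section{Entropy At Finite Central Charge}

\subsection{Definition of the entropy}

The local algebras have no density matrices, so we start from Araki's relative entropy \cite{OP}. Let $\omega$ be a normal state and $\sigma$ a faithful normal state of an algebra $B$. Let $\Delta$ be their relative modular operator, and let $\mu$ be the spectral measure of $X=\log\Delta$ in the vector representing $\omega$. Then
\begin{equation}
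S_B(\omega\|\sigma)=-\int Xd\mu,\qquad \int e^Xd\mu\le1,\qquad
\int e^{itX}d\mu=\omega(v_t),
\label{araki}
\end{equation}
where $v_t=[D\sigma:D\omega]_t\in B$ is the Connes cocycle. The relative entropy is non-negative and increases with $B$. Along an increasing sequence of subalgebras which generates $B$, it converges to $S_B$.

Let $\omega$ be the state of a smooth vector $\xi\in\Fock$. The function $\langle T(w)\rangle_\omega$ is then smooth. We define
\begin{equation}
S_I(\omega)=\frac c6\log D_g+E(g)-S_A(\omega\|\sigma_g),\qquad
E(g)=\int_I\beta_g\Big(\langle T\rangle_\omega-\frac c6V_g\Big)dw .
\label{def}
\end{equation}
For $g=g_0$, the last two terms form the usual vacuum-subtracted entropy, namely the change of modular energy minus the relative entropy \cite{Cas}. The first term is the vacuum entropy without its cutoff term \cite{CC}. The same formula with $M$, $T^\circ$, $\tau_g$ and $c=1$ defines the free-field entropy $S^\circ_I$.

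\subsection{Independence of the chart}

We show that (\ref{def}) does not depend on $g$, the value $-\infty$ included. When $\omega$ is itself one of the states $\sigma_g$, this is essentially the formula of Hollands \cite{Hol}. The proof applies without change to $S_I^\circ$.

First let $\gamma$ have compact support in $I$, and put $u=U(\gamma)\in A$ and $K=T(\beta_g)$. Then $\sigma_{g\circ\gamma}=\sigma_g(u\cdot u^*)$. By the chain rule, the cocycles of $\sigma_{g\circ\gamma}$ and $\sigma_g$ relative to $\omega$ are related by $v'_t=u^*e^{-itK}ue^{itK}v_t$. Both $\xi$ and $u\xi$ lie in the domain of $K$, and $v_t\xi\to\xi$ as $t\to0$. Hence
\begin{equation}
\omega(v'_t)=\langle e^{-itK}u^*e^{itK}u\xi,\,v_t\xi\rangle
=\omega(v_t)-it\langle u^*Ku-K\rangle_\omega+o(t).
\label{cocycle}
\end{equation}
The relative entropy, finite or not, is recovered from the cocycle by
\begin{equation}
-\frac2{\epsilon^2}\int_0^\epsilon{\rm Im}\,\omega(v_t)\,dt
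=-\int X\,\frac{2(1-\cos\epsilon X)}{(\epsilon X)^2}\,d\mu
\ \longrightarrow\ S_A(\omega\|\sigma_g)\qquad(\epsilon\to0).
\end{equation}
Indeed, the fraction lies in $[0,1]$ and tends to $1$, and the positive part of $X$ is integrable. So (\ref{cocycle}) says that the two relative entropies differ by $\langle u^*Ku-K\rangle_\omega$.

By (\ref{law}), the field
$T+\frac c{12}\{s,w\}=T-\frac c6V_g+\frac c{24}s'^2$
transforms as a quadratic differential when $s$ is replaced by $s\circ\gamma$. Multiplied by $\beta_g$, its last term is $\frac c{24}s'$. This term drops out of the difference, because $s\circ\gamma-s$ has compact support. We obtain
\begin{equation}
S_A(\omega\|\sigma_{g\circ\gamma})=S_A(\omega\|\sigma_g)+E(g\circ\gamma)-E(g).
\label{inner}
\end{equation}

Now let $g$ and $\bar g$ be arbitrary charts, and write $\bar s=\varphi(s)$. The function $\bar s-s$ is smooth on $\bar I$. Hence $\varphi(s)-s$ is bounded, its derivatives are $O(e^{-|s|})$, and $\varphi'$ is bounded away from zero. Its values at the ends of $I$ give
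\begin{equation}
\int(\varphi'-1)\,ds=2\log(D_{\bar g}/D_g).
\label{jump}
\end{equation}
The chain rule for the Schwarzian derivative and one integration by parts give
\begin{eqnarray}
E(\bar g)&=&\int_I\frac{\beta_g}{\varphi'}\Big(\langle T\rangle_\omega-\frac c6V_g\Big)dw
+\frac c{24}\int\Big(\frac{\varphi''^2}{\varphi'^3}+\frac{(\varphi'-1)^2}{\varphi'}\Big)ds
\nonumber\\
&&-\ \frac c{12}\int(\varphi'-1)\,ds .
\label{Eg}
\end{eqnarray}

Take $\chi\in C_c^\infty({\bf R})$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Put $\varphi_n(s)=s+\chi(s/n)(\varphi(s)-s)$. For large $n$ the derivatives $\varphi_n'$ have a common positive lower bound. So $\varphi_n$ defines a diffeomorphism $\gamma_n$ with compact support in $I$. Moreover $\varphi_n'-1\to\varphi'-1$ in the Sobolev space $H^1$, since the terms containing derivatives of $\chi$ have norm $O(n^{-1/2})$.

Apply (\ref{Eg}) to $g\circ\gamma_n$. The first two terms converge to those for $\bar g$, and the third vanishes. By (\ref{jump}),
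\begin{equation}
E(g\circ\gamma_n)\to E(\bar g)+\frac c6\log(D_{\bar g}/D_g).
\end{equation}
The states $\sigma_{g\circ\gamma_n}$ and $\sigma_{\bar g}$ agree on the algebra of the subinterval $|s|<n$, and these algebras generate $A$. Monotonicity and (\ref{inner}) now give
\begin{equation}
S_A(\omega\|\sigma_{\bar g})\le S_A(\omega\|\sigma_g)+E(\bar g)-E(g)+\frac c6\log(D_{\bar g}/D_g).
\end{equation}
Exchanging $g$ and $\bar g$ gives equality, which is the asserted independence.

\subsection{Comparison with the free field}

We use this freedom to adapt the chart to the state. Let $j=p+\langle J\rangle_\omega$ be the mean Liouville current. Choose $g$ with $j_g=j$, that is, $g'=\exp(-\int j/\alpha)$. The corresponding classical geometry is (\ref{metric}) with $V=V_g$.

A Weyl operator takes $\xi$ to a smooth vector with $\langle J\rangle=0$. Call its state $\nu$, so that $\omega=\nu^{\,j-p}$. From (\ref{shifted}),
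\begin{equation}
\langle T\rangle_\omega-\frac c6V_g=\langle T^\circ\rangle_\nu-\frac16V_g .
\end{equation}
The terms $E(g)$ in $S_I(\omega)$ and in $S^\circ_I(\nu)$ are therefore equal. By (\ref{ext}), $\omega$ and $\sigma_g$ are the restrictions to $A$ of $\nu$ and $\tau_g$ after one and the same shift. Monotonicity gives $S_A(\omega\|\sigma_g)\le S_M(\nu\|\tau_g)$.

Subtracting the two entropies, we reach our first result. {\it For every $G>0$ and every smooth vector with $S_M(\nu\|\tau_g)<\infty$,}
\begin{equation}
S_I(\omega)=\frac l{4G}\log D_g+S^\circ_I(\nu)+\Gamma_G,
\label{general}
\end{equation}
{\it where}
\begin{equation}
\Gamma_G=S_M(\nu\|\tau_g)-S_A(\omega\|\sigma_g),\qquad
0\le\Gamma_G\le S_M(\nu\|\tau_g).
\label{bound}
\end{equation}
For a given geometry $g$ and oscillator state $\nu$, the bound does not involve $G$.

\subsubsection{The black hole state}

For $\xi=\Omega$ we have $\nu=\tau_{g_0}$, and $g$ is the second chart in (\ref{charts}). The chart $g_0$ shows that $S_I^\circ(\nu)=\frac16\log(2\sin\frac\theta2)$. We compute the same entropy in the chart $g$, using $\int_I\beta_g=(\lambda\theta\coth\lambda\theta-1)/2\lambda^2$. The comparison gives
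\begin{equation}
\delta\equiv S_M(\tau_{g_0}\|\tau_g)
=\frac16\left[\log\frac{\sinh\lambda\theta}{2\lambda\sin\frac\theta2}
-\Big(\lambda^2+\frac14\Big)\frac{\lambda\theta\coth\lambda\theta-1}{2\lambda^2}\right].
\label{delta}
\end{equation}
This proves (\ref{main}) together with the first statement of (\ref{main2}).

The Virasoro deformations $U(\gamma)^*\Omega$ need no separate treatment. By (\ref{law}) and (\ref{def}), the entropy of $I$ in such a state is that of $\gamma(I)$ in $\Omega$, minus $\frac c{12}\log\gamma'(0)\gamma'(\theta)$. This is also how $\frac c6\log D_g$ transforms. So the remainder $\Gamma_G$ is that of the black hole on the arc $\gamma(I)$.

\subsubsection{Does the boundary see the length of the horizon?}

A second upper bound follows from a comparison with the thermal state of equal energy density, as in \cite{LDL,HLZ}. Take a chart with constant $V_g=\kappa^2$, where $c\kappa^2=(c-1)\lambda^2-\frac14$. It exists on $\bar I$ because $\kappa^2>-\frac14$. Then $E(g)=0$, so
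\begin{equation}
S_I\le\frac c6\log\frac{\sinh\kappa\theta}{\kappa}.
\label{upper}
\end{equation}

Add the two chiralities for an equal-time interval, and let $r_+\to\infty$ at fixed $G$, $l$ and $\theta$. We have $\lambda+\tilde\lambda=r_+/l$ and $\log(\sinh\lambda\theta/\lambda)=\lambda\theta+O(\log(2+\lambda))$. So (\ref{main}) and (\ref{upper}) give
\begin{equation}
1-o(1)\ \le\ \frac{S_I+\tilde S_I}{\theta r_+/4G}\ \le\ \sqrt{1+\frac{2G}{3l}}+o(1).
\label{horizon}
\end{equation}
The denominator is the Bekenstein--Hawking entropy of an arc of the horizon of angle $\theta$. Counting the states of the Liouville field does not give this entropy, since its effective central charge is $1$ \cite{Carlip}. Entanglement gives it, up to the factor in (\ref{horizon}).

\section{Gravitons In The Semiclassical Limit}

We now fix a chart $g$ and a normal state $\nu$ of $M$ with $S_M(\nu\|\tau_g)<\infty$. We put $\omega=\nu^{\,j_g-p}$ and let $\alpha\to\infty$. The background geometry and the state of its fluctuations are thus held fixed as $G\to0$.

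It is convenient to apply the shift to the algebra instead of the states. Let $A_\alpha\subset M$ be generated by the field (\ref{shifted}). Then
\begin{equation}
S_A(\omega\|\sigma_g)=S_{A_\alpha}(\nu\|\tau_g).
\end{equation}
The part of (\ref{shifted}) linear in $J$ is $\alpha g'(J/g')'$. It is the linearized fluctuation of the function $V$ in the metric, up to normalization. It generates the {\it graviton algebra}
\begin{equation}
N=\Big\{e^{iJ(f)}:\ f\in C_c^\infty(I),\ \int fg'dw=0\Big\}''\subset M .
\end{equation}

\subsection{Limit of the Virasoro algebra}

We show that $A_\alpha$ approaches $N$ in two senses.

First, drop the constant in (\ref{shifted}) and divide by $\alpha$. The smeared field converges to the smeared $g'(J/g')'$ on the common core in (a). Hence the exponentials converge strongly. {\it Every polynomial in the generators of $N$ is therefore the strong-$*$ limit of a bounded family $x_\alpha\in A_\alpha$.}

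The converse is the main point. Let $\vartheta_a$ be the automorphism $J\to J+ag'$ of $M$, for $a\in{\bf R}$. We claim that every normal functional $\phi$ of $M$ satisfies
\begin{equation}
\big\|(\phi\circ\vartheta_a-\phi)|_{A_\alpha}\big\|\to0 .
\label{asym}
\end{equation}

Take first $\phi=\tau_g^k$ with $k$ smooth. Define charts $g_\alpha$ and $\bar g_\alpha$ by
\begin{equation}
g_\alpha'=g'\exp\Big(-\frac1\alpha\int_0^wk\Big),\qquad g_\alpha(0)=g(0),\qquad
\bar g_\alpha=\frac{g_\alpha}{1+ag_\alpha/2\alpha}.
\end{equation}
They differ by a M\"obius map, so they define the same state $\tau$ and the same state $\sigma$. Their mean currents are different:
\begin{equation}
j_{g_\alpha}-j_g=k,\qquad
j_{\bar g_\alpha}-j_g=k_\alpha\equiv k+\frac{ag'_\alpha}{1+ag_\alpha/2\alpha}.
\end{equation}
By (\ref{ext}), the states $\tau_{g_\alpha}^k$ and $\tau_{g_\alpha}^{k_\alpha}$ agree exactly on $A_\alpha$. As $\alpha\to\infty$, we have $g_\alpha\to g$ and $k_\alpha\to k+ag'$ in $C^\infty$. The representation $U^\circ$ and the Weyl operators are strongly continuous. So the two states converge in norm on $M$, to $\phi$ and to $\phi\circ\vartheta_a$ respectively. This proves (\ref{asym}) for $\phi=\tau_g^k$.

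Up to a fixed unitary $U^\circ(\gamma)$, the $\tau^k_g$ are the coherent states of $\Fock$. A bounded operator whose expectation vanishes in all coherent states is zero. Indeed, its matrix element between exponential vectors is holomorphic in one argument, antiholomorphic in the other, and zero on the diagonal. By the Hahn--Banach theorem, the $\tau_g^k$ span a norm-dense subspace of the normal functionals. This gives (\ref{asym}) in general.

Let $x$ be a weak limit point of a bounded family $x_\alpha\in A_\alpha$. By (\ref{asym}), $\vartheta_a(x)=x$ for all $a$. The automorphisms $\vartheta_a$ are implemented by a one-parameter group of Weyl operators. For algebras generated by Weyl operators, commutants correspond to symplectic complements, and intersections to intersections of closed real one-particle subspaces \cite{Ara}. The fixed algebra is therefore generated by the kernel of the continuous functional $f\mapsto\int fg'$ on the closure of $C_c^\infty(I)$. The smooth functions in this kernel are dense in it, so the fixed algebra is $N$. {\it Thus every weak limit point of a bounded family $x_\alpha\in A_\alpha$ lies in $N$.}

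\subsection{Limit of the relative entropy}

For a subalgebra $B\subset M$ and $t>0$, put
\begin{equation}
\Phi_t(x)=\nu\big((1-x)^*(1-x)\big)+t^{-1}\tau_g(xx^*),\qquad
F_t^B=\inf_{x\in B}\Phi_t(x).
\end{equation}
Kosaki's formulas \cite{Kos,OP} read, in the notation of (\ref{araki}),
\begin{equation}
F_t^B=\int\frac{e^X}{t+e^X}\,d\mu,\qquad
S_B(\nu\|\tau_g)=\int_0^\infty\Big(\frac1{1+t}-F_t^B\Big)\frac{dt}t .
\end{equation}
The last integrand is non-negative, as one sees by taking $x$ to be a scalar. It is at most the integrand for $M$, which is integrable. By dominated convergence it is enough to prove $F_t^{A_\alpha}\to F_t^N$ for each $t$.

The first property in Section 4.1 gives $\limsup F_t^{A_\alpha}\le F_t^N$. To use the second, we need approximate minimizers whose norms are bounded independently of $\alpha$.

Fix $r>0$. Take a smooth cutoff $\chi_r$ with values in $[0,1]$, equal to $1$ for $X\ge-r$ and to $0$ for $X\le-r-1$. The function
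\begin{equation}
q(X)=\chi_r(X)\frac t{t+e^X}=\int\hat q(b)e^{ibX}db
\end{equation}
is a Schwartz function. Let $v_b$ be the cocycle of $\tau_g$ and $\nu$ on $A_\alpha$, and put $x_\alpha=\int\hat q(b)v_b\,db\in A_\alpha$. Its norm is at most $\int|\hat q|$.

Let $\zeta$ be the vector representing $\nu$ in the standard form of $A_\alpha$. Then $x_\alpha\zeta=q(\log\Delta)\zeta$ and $\tau_g(x_\alpha x_\alpha^*)=\|\Delta^{1/2}x_\alpha\zeta\|^2$. Hence
\begin{equation}
\Phi_t(x_\alpha)=\int\Big[(1-q)^2+\frac{e^X}tq^2\Big]d\mu .
\end{equation}
For $X\ge-r$ the integrand equals $e^X/(t+e^X)$. Elsewhere it is at most $1$, by convexity in $q$. By (\ref{araki}), the negative part of $X$ has mean at most $S_{A_\alpha}+1\le S_M+1$. Therefore
\begin{equation}
\Phi_t(x_\alpha)\le F_t^{A_\alpha}+\mu(X<-r)\le F_t^{A_\alpha}+\frac{S_M(\nu\|\tau_g)+1}r .
\end{equation}
Take a sequence of $\alpha$ which realizes $\liminf F_t^{A_\alpha}$, and a weak limit point $x$ of the $x_\alpha$ along it. Then $x\in N$. The functional $\Phi_t$ is weakly lower semicontinuous, being a sum of squared norms of vectors. So $F_t^N\le\liminf F_t^{A_\alpha}+(S_M+1)/r$, and we let $r\to\infty$.

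This establishes our second result. {\it For every chart $g$ and every normal state $\nu$ with $S_M(\nu\|\tau_g)<\infty$,}
\begin{equation}
\lim_{G\to0}S_A(\omega\|\sigma_g)=S_N(\nu\|\tau_g).
\label{JLMS}
\end{equation}
The left side belongs to the full nonlinear Virasoro algebra, and the right side to free gravitons. In particular the remainder (\ref{bound}) has the limit
\begin{equation}
\Gamma=S_M(\nu\|\tau_g)-S_N(\nu\|\tau_g).
\label{loss}
\end{equation}
The algebra $N$ lacks just one mode of $M$, and $\Gamma$ is the relative entropy lost with that mode.

\section{One-Loop Entropy Of The Black Hole}

We return to $\nu=\tau_{g_0}$ and $\tau=\tau_g$ with $g'=e^{-2\lambda w}$. Both states are Gaussian with zero mean. Their two-point functions differ by the smooth kernel $C(w-w')$, and the missing mode is described by the functional $e$:
\begin{equation}
C(x)=\frac{\lambda^2}{\sinh^2\lambda x}-\frac1{4\sin^2\frac x2},\qquad
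e(f)=\int_If\,dy,\qquad y=\frac{1-e^{-2\lambda w}}{1-e^{-2\lambda\theta}} .
\end{equation}

\subsection{Gaussian states}

For complex test functions and $|z|<\frac12$, define the positive form
\begin{equation}
Q_\nu^z(f)=(\tfrac12+z)\,\nu\big(J(f)^*J(f)\big)+(\tfrac12-z)\,\nu\big(J(f)J(f)^*\big),
\end{equation}
and define $Q^z_\tau$ likewise. Restrict $J$ to a finite-dimensional real space $H$ of test functions. Up to a constant independent of the state, the entropy of a Gaussian state is then
\begin{equation}
\frac12\int_{-1/2}^{1/2}\log\det Q^z\,dz .
\label{gaussent}
\end{equation}
This is a form of the standard formula for free fields \cite{CH}. For one mode with symplectic eigenvalue $n$ we have $\det Q^z=n^2-z^2$. The integral is then $(n+\frac12)\log(n+\frac12)-(n-\frac12)\log(n-\frac12)-1$, as required. For a classical variable it is half the logarithm of the variance. The general case follows by conditioning on the center and using Williamson's normal form.

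The logarithm of the density of $\tau$ is quadratic in $J$. Its expectation, with the sign reversed, is an affine function of the covariance. This function lies above the entropy and touches it at $\tau$, so it is the tangent there. It follows that
\begin{equation}
S_H(\nu\|\tau)=\frac12\int_{-1/2}^{1/2}d_H(z)\,dz,\qquad
d_H={\rm Tr}\,(Q_\tau^{-1}Q_\nu-1)-\log\det(Q_\tau^{-1}Q_\nu).
\label{KL}
\end{equation}
The quantity $d_H$ is the classical relative entropy of two complex Gaussian laws. Hence it is non-negative and increases with $H$.

Suppose $e\ne0$ on $H$. Let $m_\nu=\sup|e(f)|^2/Q_\nu^z(f)$, and define $m_\tau$ likewise. Let $f_z$ be the vector representing $e$ in the inner product $Q^z_\tau$. It is orthogonal to $\ker e$, and $Q_\tau^z(f_z)=m_\tau$. Splitting off this vector in the trace and taking a Schur complement in the determinant, we find
\begin{equation}
0\le d_H-d_{H\cap\ker e}=\frac{(Q^z_\nu-Q^z_\tau)(f_z)}{m_\tau}+\log\frac{m_\nu}{m_\tau}.
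\label{schur}
\end{equation}

Now let $H$ increase to a dense subspace of $C_c^\infty(I)$. The relative entropies converge to $S_M$ and $S_N$, and monotone convergence applies to the integrals in (\ref{KL}). The numbers $m_\nu$ and $m_\tau$ increase to their values on $C_c^\infty(I)$, which are computed below. The vector $f_z$ converges in the norm $Q^z_\tau$.

This norm dominates that of $L^2(ds)$, by (\ref{Qz}) below, and hence that of $L^1(dw)$. Since $C$ is bounded on $[-\theta,\theta]$, the form $Q^z_\nu-Q^z_\tau$ is continuous in this norm. Finally $S_M=\delta$ is finite. So $\Gamma$ is $\frac12\int dz$ of the right side of (\ref{schur}), evaluated on the full space.

\subsection{Evaluation}

In the coordinate $s$ of its own chart, each of the two states has two-point function $-1/4\sinh^2\frac12(s-s'-i0)$. Put $2z=\tanh\eta$ and $\hat f(k)=\int fe^{iks}ds$. Then
\begin{equation}
Q^z(f)=\int|\hat f(k)|^2\,\frac{k\cosh(\pi k+\eta)}{2\cosh\eta\,\sinh\pi k}\,dk .
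\label{Qz}
\end{equation}
The squared dual norm of $e$ is therefore
\begin{equation}
m=\frac{\cosh\eta}{2\pi^2}\int\Big|\int_Ie^{iks}dy\Big|^2
\frac{\sinh\pi k}{k\cosh(\pi k+\eta)}\,dk .
\end{equation}
It is finite because $dy/ds$ is a Schwartz function of $s$.

For $\tau$ we have $e^s=y/(1-y)$, so $\int e^{iks}dy=\pi k/\sinh\pi k$. Using $\int x(\coth x-\tanh(x+\eta))dx=\eta^2+\pi^2/4$, we obtain
\begin{equation}
m_\tau=\frac{\eta^2+\pi^2/4}{2\pi^2},\qquad
\hat f_z=\frac{\cosh\eta}{\cosh(\pi k+\eta)},\qquad
f_z=\frac{\cosh\eta}{2\pi}\,\frac{e^{i\eta s/\pi}}{\cosh(s/2)} .
\label{fz}
\end{equation}
Since $dz=d\eta/2\cosh^2\eta$, the following integral converges absolutely:
\begin{equation}
\frac12\int\frac{\overline{f_z(s)}f_z(s')}{m_\tau}\,dz
=\frac{e^{-|s-s'|/2}}{4\cosh\frac s2\cosh\frac{s'}2}=y_<(1-y_>).
\end{equation}
Here $y_<$ and $y_>$ are the smaller and the larger of $y(w)$ and $y(w')$.

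For $\nu$ we have $e^s=\sin\frac w2/\sin\frac{\theta-w}2$. The ratio $m_\nu/m_\tau$ is thus
\begin{eqnarray}
R(\eta)&=&\frac{\cosh\eta}{\eta^2+\pi^2/4}\int_{-\infty}^\infty
\frac{|Y(k)|^2\sinh\pi k}{k\cosh(\pi k+\eta)}\,dk,\nonumber\\
Y(k)&=&\int_0^\theta\Big(\frac{\sin\frac w2}{\sin\frac{\theta-w}2}\Big)^{ik}y'(w)\,dw .
\end{eqnarray}

Collecting the two terms of (\ref{schur}) gives our third result. {\it For every $\lambda\ge0$ and $0<\theta<2\pi$, the remainder in (\ref{main}) converges as $G\to0$ to}
\begin{equation}
\Gamma(\lambda,\theta)=\int_0^\theta\!\!\int_0^\theta y_<(1-y_>)\,C(w-w')\,dw\,dw'
+\frac14\int_{-\infty}^\infty\frac{\log R(\eta)}{\cosh^2\eta}\,d\eta .
\label{Gamma}
\end{equation}
{\it The relative entropy between the black hole state and the thermal state $\sigma_g$ converges to $\delta-\Gamma$.}

\subsection{Two limits}

\noindent\underline{Large mass}\\
Let $\lambda\to\infty$ at fixed $\theta$, and put $u=2\lambda w$. For $\lambda\ge1$ the function $C/\lambda^2$ is uniformly bounded on $[-\theta,\theta]$, and $1-y\le e^{-u}$. By dominated convergence the first term of (\ref{Gamma}) tends to
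\begin{equation}
\int_0^\infty e^{-x}\Big(\frac1{4\sinh^2\frac x2}-\frac1{x^2}\Big)dx=\frac12-\gamma_E ,
\label{first}
\end{equation}
where $\gamma_E$ is Euler's constant. The value follows from one integration by parts and Gauss's integral for the digamma function.

For the second term, dominated convergence gives
\[
|Y(k)|^2\to\Big|\int_0^\infty u^{ik}e^{-u}du\Big|^2=\frac{\pi k}{\sinh\pi k}.
\]
Also $|Y|\le1$. The integral $\int|Y|^2dk=2\pi\int\beta_{g_0}y'^2dw$ is bounded, because $\beta_{g_0}\le w/\sin\frac\theta2$. Hence $|Y|^2$ converges weakly in $L^2(dk)$. The weight in $R$ is square integrable, so
\begin{equation}
R(\eta)\to\frac{\pi\cosh\eta}{\eta^2+\pi^2/4}.
\end{equation}

We still need bounds on $\log R$ which are uniform in $\lambda$. The weight is at most $\pi e^{|\eta|}$, so $\log R\le{\rm const}+2|\eta|$. From (\ref{fz}) we have $|f_z|\le e^{-\lambda w}\cosh\eta/\pi$. The positivity of (\ref{schur}) then gives $\log R\ge-{\rm const}\cdot\cosh^2\eta/(\eta^2+\pi^2/4)$. Both bounds are integrable against $d\eta/\cosh^2\eta$, so we may pass to the limit.

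We use the classical integrals
\begin{equation}
\int_0^\infty\frac{\log\cosh\eta}{\cosh^2\eta}\,d\eta=1-\log2,\qquad
\int_0^\infty\frac{\log(\eta^2+\pi^2/4)}{\cosh^2\eta}\,d\eta=2\log\pi-2\gamma_E .
\end{equation}
The second term of (\ref{Gamma}) tends to $\frac12(1-\log2\pi)+\gamma_E$. Adding (\ref{first}),
\begin{equation}
\lim_{\lambda\to\infty}\Gamma(\lambda,\theta)=1-\frac12\log2\pi .
\end{equation}
This completes the proof of (\ref{main2}).

The bound $\delta$ grows like $\lambda\theta/12$, while $\Gamma$ stays bounded. At one loop the term extensive in the horizon length is therefore exactly $(l/4G)\lambda\theta$. Its coefficient is $(c-1)/6$ rather than $c/6$.

\medskip
\noindent\underline{Short interval}\\
The following expansion is a check and is not used above. For small $\theta$, the form $Q_\nu^z-Q_\tau^z$ on $\ker e$ is to leading order $a\,|\int wf\,dw|^2$, where
\begin{equation}
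a=(4\lambda^2C-C'')(0)=-\frac{(1+4\lambda^2)(44\lambda^2-1)}{120}.
\end{equation}
To leading order, the squared dual norm of $\int wf\,dw$ on $\ker e$ is
\[
\frac{\theta^4(\eta^2+\pi^2/4)(\eta^2+9\pi^2/4)}{144\pi^4}.
\]
Expanding (\ref{KL}) to second order, we get
\begin{equation}
\delta-\Gamma\simeq\frac{a^2\theta^8}{90720}=\frac{\epsilon^2(22\epsilon-1)^2}{15750}\,\theta^8,
\qquad \epsilon=\lim_{G\to0}\frac hc=\frac{1+4\lambda^2}{24}.
\end{equation}
This is precisely the amount by which the replica result of \cite{HLZ} falls short of the thermal entropy at large $c$.

\section{Towards The Entropy At All Orders}

The identification of \cite{NUY} reproduces the geodesic lengths of the black hole and of its Virasoro deformations. The error is bounded at every value of $G$, and we have computed it in the semiclassical limit. Three questions are left open here.

First, the proof of (\ref{JLMS}) uses compactness and gives no rate of convergence. The constant $1-\frac12\log2\pi$ is obtained by taking $G\to0$ before $\lambda\to\infty$. In the opposite order we have proved only (\ref{horizon}).

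Second, we have treated the weights $h\ge(c-1)/24$, which are the black holes of \cite{NUY}. Their conical singularities have imaginary $p$. The bound (\ref{upper}) rests only on positivity of relative entropy. The comparison in Section 3.3, however, needs a real Liouville current, and we do not know what replaces it.

Third, our entropy is that of the gravitational observables alone. In a conformal field theory with further local fields, monotonicity makes it an upper bound on the entropy of a primary state of the same weight. How close that bound is depends on the other fields, and the Virasoro algebra does not decide it.

\end{document}
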